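\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,natbib,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\normF}[1]{\lVert#1\rVert_{\mathrm F}}
\newcommand{\smin}{s_{\min}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sharp rates and efficient reconstruction of partially observed functional data via factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the uniform error in estimating the best linear reconstruction of a partially observed curve. The sample contains $n$ complete curves, measured with noise at $N$ points, and the observed part has increasing rank $r$ and smallest eigenvalue $\lambda$. For the factor-based estimator of Ofner and H\"ormann, and under their distributional assumptions, we improve the rate $(r/\lambda)\sqrt{1/N+\log(N)/n}$ to $\sqrt{r/(\lambda N)+r\log(N)/n}$ and show that this is its exact worst-case order. For sub-Gaussian data, a cross-fitted modification attains the rate $\sqrt{r/n+1/(\lambda N)}$ and has the same first-order error as an oracle. In Gaussian models we determine the asymptotic law of its error process and prove efficiency in the supremum norm, including the constant. Provided that the last rate tends to zero, the oracle can be matched if and only if $nN\lambda^2+rN^2\lambda^3\to\infty$.
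\end{abstract}

\noindent{\it Keywords:} approximate factor models, cross-fitting, increasing rank, local asymptotic minimax bound, partially observed functional data, strong mixing.

\section{Introduction}

Curves recorded by automatic instruments often have gaps. A natural way of filling a gap is to predict it linearly from the rest of the curve, with coefficients learned from curves that have no gaps. This approach was developed by \citet{kraus} and \citet{kneip}; see \citet{smaj} for a recent application.

\citet{oh} add functional covariates and treat the noisy measurements as an approximate factor model with increasing rank $r$. They allow serially dependent curves and cross-sectionally correlated errors. With $n$ complete curves, $N$ grid points and smallest eigenvalue $\lambda$, their Theorem~1 bounds the uniform error of a principal components estimator by
\begin{equation}\label{eq:old}
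O_p\left(\frac{r}{\lambda}\sqrt{\frac1N+\frac{\log N}{n}}\right),
\end{equation}
on the assumption that this rate tends to zero. We determine the true worst-case rate of their estimator, and then ask how well any estimator can do. Our contributions are as follows.

\begin{itemize}
\item First, we replace \eqref{eq:old} by $\sqrt{r/(\lambda N)+r\log(N)/n}$, for the same estimator and without further conditions on tails or dependence. Neither term can be reduced (Theorem~\ref{thm:rate} and Proposition~\ref{prop:sharp}).
\item Second, under sub-Gaussian conditions, we modify the estimator so that its uniform error is of order $\sqrt{r/n+1/(\lambda N)}$, and we give the first-order expansion of the whole error process (Theorem~\ref{thm:oracle}). No logarithm remains, and $n\lambda$ may tend to zero.
\item Third, we show in Gaussian models that the resulting error distribution is the best possible (Theorem~\ref{thm:eff}), and that the eigenvalue condition under which we obtain the expansion is necessary (Theorem~\ref{thm:range}).
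\end{itemize}

The closest related results concern a single prediction. For a scalar response and independent sub-Gaussian data, \citet{bing} bound the squared error of principal component regression by a multiple of $(r+\log n)/n+1/(\lambda N)+1/(\lambda n)$, in our notation, and show that the second term is unavoidable. Pointwise limit laws for a fixed number of strong factors are given by \citet{bai}, \citet{baing} and \citet{cahan}. \citet{yan} obtain entrywise normal approximations and a matching Bayesian Cram\'er--Rao bound when the errors are independent Gaussian and the entire matrix has low rank. Our expansion has the two-term structure familiar from these papers. It holds uniformly over the domain, places no rank restriction on the missing part, and covers factors whose loadings are too weak to be estimated consistently by principal components.

Section~\ref{sec:setup} introduces the model. Section~\ref{sec:method} defines the estimators and gives their rates, and Section~\ref{sec:eff} treats optimality. All proofs are in the supplementary material.

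\section{Setup and notation}\label{sec:setup}

We use the model of \citet{oh}. It may change as $N,n\to\infty$, but the number $D$ of covariates and the constants in the assumptions are fixed. The letters $c$ and $C$ denote positive constants whose values may vary. We write $\norm{\cdot}$ for the Euclidean and spectral norms, $\normF{\cdot}$ for the Frobenius norm, $\norm{\cdot}_\infty$ for the supremum norm on $[0,1]$, and $|\xi|_q=(\E|\xi|^q)^{1/q}$. A matrix $B$ of full column rank has smallest singular value $\smin(B)$, and we set $B^+=(B'B)^{-1}B'$ and $\Pi_B=BB^+$.

\subsection{Multivariate functional data}

Let $\cX=(X^{(0)},\dots,X^{(D)})$ consist of centered continuous random functions on $[0,1]$. The target $X=X^{(0)}$ is observable on a set $O$, and the other components are covariates. The observable part $\cX^O=(X1_O,X^{(1)},\dots,X^{(D)})$ is a random element of $L^2([0,1])^{D+1}$. Its covariance operator has eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and orthonormal eigenfunctions $\varphi_k$. For a series $(\cX_t)$ of copies of $\cX$, we assume the following.

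\begin{enumerate}[label=(A\arabic*)]
\item\label{a:mix} $(\cX_t)$ is strictly stationary and $\alpha$-mixing with $\alpha(h)\le C\exp(-ch^{\gamma_1})$ for some $\gamma_1>0$.
\item\label{a:lip} The functions $(u,v)\mapsto\Cov(X^{(d)}(u),X^{(d')}(v))$ are bounded by $C$ and $C$-Lipschitz.
\item\label{a:rank} $\cX^O_t(u)=\sum_{k=1}^r\sqrt{\lambda_k}f_{tk}\varphi_k(u)$ for all $u$, where $\lambda:=\lambda_r>0$.
\end{enumerate}
The vector $f_t=(f_{t1},\dots,f_{tr})'$ of standardized scores has mean zero and covariance $I_r$. These conditions imply $r^2\lambda\le C$; see Lemma~\ref{lem:geo}.

\subsection{Data generating process}

On the grid $u_i=(i-1)/(N-1)$, $i\le N$, the measurements are $X_t^{(d)}(u_i)+e^{(d)}_{ti}$. Let $\cT$ be the index set of the complete curves and $n=|\cT|$. We reconstruct a curve with index $s\notin\cT$ and observation set $O$. A complete curve can be treated by deleting it from $\cT$.

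\begin{enumerate}[label=(A\arabic*),start=4]
\item\label{a:err} The arrays $(e^{(d)}_{ti})_{d,i}$ are centered, i.i.d.\ in $t$ and independent of the curves.
\item\label{a:obs} The observation sets are independent of curves and errors, and $O$ is a union of at most $C$ intervals.
\end{enumerate}
We condition on the observation sets throughout. The second part of \ref{a:obs} is not stated by \citet{oh}, but some such condition is needed for sums over the grid to approximate integrals over $O$.

Let $y_t$ stack the measurements of $X_t$ on $O$ and those of all covariates. Stacking the corresponding values of $\varphi_k$ gives the $k$th column of a matrix $\Phi$. Then
\[
y_t=\Lambda f_t+e_t,\qquad Y=F\Lambda'+E,\qquad \Lambda=\Phi\operatorname{diag}(\sqrt{\lambda_1},\dots,\sqrt{\lambda_r}),
\]
where $Y$, $F$ and $E$ have rows $y_t'$, $f_t'$ and $e_t'$ for $t\in\cT$.

\section{Reconstruction methodology}\label{sec:method}

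\subsection{Linear reconstruction operator}

Put $\ell(u)=\E[X_t(u)f_t]$ and $\tilde\varphi_k=\ell_k/\sqrt{\lambda_k}$. The best linear reconstruction of $X_s$ from $\cX_s^O$ is
\[
L(u)=\ell(u)'f_s=\sum_{k=1}^r\sqrt{\lambda_k}f_{sk}\tilde\varphi_k(u).
\]
The reconstruction error $Z_t=X_t-\ell'f_t$ vanishes on $O$ and is uncorrelated with $f_t$. The measurements of the complete targets at $u_i$ form the vector
\[
w_i=F\ell(u_i)+z(u_i)+\varepsilon_i,\qquad z(u)=(Z_t(u))_{t\in\cT},\quad \varepsilon_i=(e^{(0)}_{ti})_{t\in\cT}.
\]

\subsection{Estimation}

Let $V$ contain the first $r$ right singular vectors of $Y$. The estimator of \citet{oh} is the linear interpolant $\widehat L$ of the values
\begin{equation}\label{eq:est}
\widehat L(u_i)=y_s'V(YV)^+w_i .
\end{equation}
Our modification uses the number
\begin{equation}\label{eq:m}
m=\min\Big\{N,\ \big\lceil\max\{(nN)^{1/2},(rN^2)^{1/3}\}\big\rceil\Big\}
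\end{equation}
and the smallest odd integer $\nu\ge(\log N)^3$. It has three ingredients.

\begin{enumerate}
\item \emph{Binning.} Divide $[0,1]$ into $m$ equal intervals. Let $P$ be the orthogonal projection that replaces each coordinate of $y_t$ by the mean of the coordinates belonging to the same component and interval.
\item \emph{Local averaging.} For a function $g$ on the grid, average $g$ over the $\nu$ grid points nearest to each $u_i$ and interpolate linearly. Call the result $\bar g$.
\item \emph{Cross-fitting.} Discard the $t\in\cT$ with $|t-s|\le\sqrt n$, and split the remaining indices into halves $\cT_1$ and $\cT_2$. Let $Y_j$ and $\bar w_{(j)}(u)$ be the parts of $Y$ and $\bar w(u)$ belonging to $\cT_j$, and let $V_j$ contain the first $r$ right singular vectors of $Y_{3-j}P$.
\end{enumerate}
The modified estimator is
\[
\widetilde L(u)=\frac12\sum_{j=1}^2 y_s'V_j(Y_jV_j)^+\bar w_{(j)}(u).
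\]

\begin{remark}
Principal component scores of a new observation are shrunk relative to the scores in the sample \citep{lee}. Cross-fitting puts both on the same scale. Sample splitting is a standard device in low-rank inference; see \citet{cher}.
\end{remark}

\subsection{Convergence rates}

The following conditions are also among those of \citet{oh}. We state their tail bounds in terms of moments.

\begin{enumerate}[label=(A\arabic*),start=6]
\item\label{a:tail} $\E\norm{Z_t}_\infty^2\le C$. For some $\gamma_2>0$ and all $q\ge1$, each of $|f_{tk}|_q$, $|Z_t(u)|_q$ and $|e^{(0)}_{ti}|_q$ is at most $Cq^{1/\gamma_2}$.
\item\label{a:eig} The components of $\varphi_1,\dots,\varphi_r$ are bounded by $C$.
\item\label{a:noise} $\norm{E}^2=O_p(N+n)$, and $\sum_{i,j\le N}|\E[e^{(d)}_{ti}e^{(d)}_{tj}]|\le CN$ for each $d$.
\end{enumerate}

\begin{theorem}\label{thm:rate}
Let \ref{a:mix}--\ref{a:noise} hold and $\lambda\min\{N,n\}\to\infty$. There is $c_0>0$, depending only on $\gamma_1$ and $\gamma_2$, such that for $\log N\le n^{c_0}$,
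\begin{equation}\label{eq:rate}
\norm{\widehat L-L}_\infty=O_p\left(\sqrt{\frac{r}{\lambda N}}+\sqrt{\frac{r\log N}{n}}+\frac{\sqrt r}{\lambda n}\right).
\end{equation}
\end{theorem}

Let $\tau$ be the sum of the first two terms. The third term is $o(\tau)$ if $N=O(n)$ or $\lambda\ge n^{-1/2}$. In particular, it is negligible whenever the rate in \eqref{eq:old} tends to zero. The two terms of \eqref{eq:old} are thus reduced by the factors $\sqrt{r/\lambda}$ and $\sqrt r/\lambda$, respectively. No further reduction is possible.

\begin{proposition}\label{prop:sharp}
Take any sequence of values $(r,\lambda,N,n)$ with $r^2\lambda\le C$, $\lambda\min\{N,n\}\to\infty$ and $\sqrt r/(\lambda n)=o(\tau)$. There are models with these values, satisfying \ref{a:mix}--\ref{a:noise}, in which
\[
\norm{\widehat L-L}_\infty\ge\big(|\zeta|/2-o_p(1)\big)\,\tau
\]
for a standard normal variable $\zeta$.
\end{proposition}

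\begin{remark}
We do not claim that the third term in \eqref{eq:rate} is sharp where it dominates. Also, \citet{oh} admit a larger power of $n$ as a bound for $\log N$. Under their assumptions, their Lemma~4 states that $\max_i\norm{F'(z(u_i)+\varepsilon_i)}=O_p(\sqrt{rn\log N})$ and $\max_i\norm{\varepsilon_i}=O_p(\sqrt n)$. Using it in place of Lemma~\ref{lem:oracle} below gives the rate $\sqrt{r/(\lambda N)}+r\sqrt{\log(N)/n}$ on these very large grids. This is weaker than $\tau$, but still of smaller order than \eqref{eq:old} as $r\to\infty$.
\end{remark}

We turn to $\widetilde L$. Call a random vector $x$ \emph{$b$-sub-Gaussian} if $\E\exp(v'x)\le\exp(b^2\norm v^2)$ for all $v$. We replace \ref{a:tail}--\ref{a:noise} by the following conditions.

\begin{enumerate}[label=(B\arabic*)]
\item\label{b:dep} Either the $\cX_t$ are independent and $r=o(n)$, or their $\beta$-mixing coefficients obey the bound in \ref{a:mix} and $r(\log n)^{1/\gamma_1}=o(n)$.
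\item\label{b:curve} $f_t$ is $C$-sub-Gaussian. For some $q_0>4$, $|Z_t(u)|_{q_0}\le C$ and $|Z_t(u)-Z_t(v)|_{q_0}\le C|u-v|^{1/2}$.
\item\label{b:noise} The vector of all errors at time $t$ equals $M\upsilon_t$, where $\norm M\le C$ and $\upsilon_t$ has independent $C$-sub-Gaussian entries of variance one.
\end{enumerate}
For Gaussian curves, \ref{b:curve} follows from \ref{a:lip}. Define
\[
\rho=\sqrt{\frac rn+\frac1{\lambda N}},\qquad S(u)=\ell(u)'\Lambda^+e_s,\qquad R(u)=\frac1n\sum_{t\in\cT_1\cup\cT_2}(f_s'f_t)Z_t(u).
\]
Here $S$ is the error of an oracle who knows $\Lambda$ and $\ell$ and estimates $f_s$ by least squares. The process $R$ is the leading error of an oracle who knows all scores and regresses the noise-free complete curves on them.

\begin{theorem}\label{thm:oracle}
Let \ref{a:mix}--\ref{a:obs} and \ref{b:dep}--\ref{b:noise} hold, and let $m\lambda\to\infty$. Then
\begin{equation}\label{eq:oracle}
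\norm{\widetilde L-L-S-R}_\infty=o_p(\rho),
\end{equation}
and $\norm S_\infty=O_p((\lambda N)^{-1/2})$, $\norm R_\infty=O_p(\sqrt{r/n})$. In particular, $\norm{\widetilde L-L}_\infty=O_p(\rho)$.
\end{theorem}

The condition $m\lambda\to\infty$ is equivalent to
\[
N\lambda\to\infty\qquad\text{and}\qquad nN\lambda^2+rN^2\lambda^3\to\infty .
\]
The theorem needs neither bounded eigenfunctions nor an upper bound on $N$. For a comparison, let $\lambda\asymp r^{-2}$ and $N\asymp n$. Then \eqref{eq:old} is $r^3\sqrt{\log(n)/n}$, Theorem~\ref{thm:rate} gives $\sqrt{(r^3+r\log n)/n}$, and Theorem~\ref{thm:oracle} gives $r/\sqrt n$.

\begin{remark}
\citet{oh} assume that a consistent estimator of $r$ is given. In the setting of Theorem~\ref{thm:oracle} one can be constructed. Let $P_0$ be the binning projection with $m_0=\min\{N,\lceil(nN^2)^{1/3}\rceil\}$ intervals. Let $\widehat r$ count the eigenvalues of $YP_0Y'$ that exceed the smallest one by more than $C_0(n+\sqrt{nm_0})$. If $C_0$ is large enough in terms of $D$ and the constant in \ref{b:noise}, then $\Prob(\widehat r=r)\to1$; see Section~\ref{sec:pforacle}.
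\end{remark}

\section{Asymptotic efficiency}\label{sec:eff}

In this section, an estimator is any measurable function of $y_s$ and of the measurements on the complete curves. We first consider the Gaussian case.

\begin{enumerate}[label=(G)]
\item\label{g} The $\cX_t$ are i.i.d.\ Gaussian, $r\to\infty$ and $r=o(n)$. The vectors $(e^{(d)}_{ti})_{i\le N}$, $0\le d\le D$, are independent segments of a fixed stationary Gaussian sequence with positive spectral density and absolutely summable autocovariances, whose sum is $\sigma^2$.
\end{enumerate}
This implies \ref{b:dep}--\ref{b:noise}. With a copy $Z^*$ of $Z_t$ and an independent $\eta\sim N(0,I_r)$, define
\[
W(u)=\sqrt{\frac rn}\,Z^*(u)+\frac{\sigma}{\sqrt N}\sum_{k=1}^r\eta_k\tilde\varphi_k(u).
\]
Since $\Var W(u)\ge(r/n)\Var Z_t(u)+\sigma^2\ell_r(u)^2/(\lambda N)$, the process $W$ has exact order $\rho$ whenever $\sup_u\Var Z_t(u)$ and $\norm{\ell_r}_\infty$ stay away from zero.

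We compare estimators on shrinking neighborhoods of the given model. Let $\Theta_K$ be the set of functions $\theta:[0,1]\to\R^r$ that vanish on $O$ and satisfy
\[
\norm{\theta(u)}\le K\sqrt{r/n},\qquad\norm{\theta(u)-\theta(v)}\le K\sqrt{r|u-v|/n}.
\]
Under $\Prob_\theta$ the targets are $X_t+\theta'f_t$, so the best linear reconstruction is $L_\theta=(\ell+\theta)'f_s$. For a bounded, nondecreasing Lipschitz function $\psi$ and an estimator $\check L$, put
\[
\mathcal R_K(\check L)=\sup_{\theta\in\Theta_K}\E_\theta\,\psi\big(\norm{\check L-L_\theta}_\infty/\rho\big)-\E\,\psi\big(\norm W_\infty/\rho\big).
\]

\begin{theorem}\label{thm:eff}
Let \ref{a:mix}--\ref{a:obs} and \ref{g} hold, and let $m\lambda\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item There is a version of $W$ with $\norm{\widetilde L-L-W}_\infty=o_p(\rho)$, and $\mathcal R_K(\widetilde L)\to0$ for every $K$.
\item Every sequence of estimators satisfies $\lim_{K\to\infty}\liminf_{N,n\to\infty}\mathcal R_K(\check L)\ge0$.
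\end{enumerate}
\end{theorem}

Thus the law of $\norm W_\infty$ is the exact local minimax bound on the scale $\rho$, and $\widetilde L$ attains it for all $\psi$ at once. The last result shows that no other estimator can reach the oracle expansion under a weaker eigenvalue condition.

\begin{theorem}\label{thm:range}
Take any sequence of values $(r,\lambda,N,n)$ with $r\ge2$, $r^2\lambda\le C$, $\rho\to0$ and $m\lambda=O(1)$. There is a family of models with these values, i.i.d.\ Gaussian curves and i.i.d.\ standard normal errors, satisfying \ref{a:mix}--\ref{a:obs} with common constants, such that:
\begin{enumerate}[label=(\roman*)]
\item no estimator satisfies \eqref{eq:oracle} uniformly over the family;
\item if $m\lambda\to0$, no estimator has error $O_p(\rho)$ uniformly over the family.
\end{enumerate}
\end{theorem}

\newpage
\appendix
\begin{center}\LARGE Supplementary material\end{center}

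\section{Main proofs}

\subsection{Proof of Theorem~\ref{thm:rate}}

We compare regression weights, which avoids rotation matrices. By \eqref{eq:est}, $\widehat L(u_i)=a'w_i$ with $a'=y_s'V(YV)^+$. If the scores were known, the weights would be
\[
a_0=F\pi,\qquad \pi=(F'F)^{-1}f_s .
\]
Put $\kappa^2=r/(\lambda N)$ and $\delta^2=1/(\lambda N)+1/(\lambda n)$. If $\delta\to0$, then $r^2=o(\min\{N,n\})$ by Lemma~\ref{lem:geo}(ii). The next two lemmas are proved in Sections~\ref{sec:weights} and~\ref{sec:oracle}.

\begin{lemma}\label{lem:weights}
If \ref{a:mix}--\ref{a:noise} hold and $\delta\to0$, then $\sqrt n\,\norm{a-a_0}=O_p(\kappa+\sqrt r\delta^2)$.
\end{lemma}

\begin{lemma}\label{lem:oracle}
Under the assumptions of Theorem~\ref{thm:rate},
\begin{enumerate}[label=(\roman*)]
\item $\max_i\norm{w_i}=O_p(\sqrt n)$;
\item $\max_i|a_0'\varepsilon_i|=O_p(\sqrt{r\log(N)/n})$;
\item $\max_i|a_0'z(u_i)|=o_p(\sqrt{r\log(N)/n})$.
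\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Since $F'a_0=f_s$,
\[
\widehat L(u_i)-L(u_i)=(a-a_0)'w_i+a_0'\varepsilon_i+a_0'z(u_i).
\]
The lemmas give \eqref{eq:rate} on the grid, because $\sqrt r/(\lambda N)=o(\kappa)$. By Lemma~\ref{lem:geo}(i), $L$ differs from its linear interpolant by at most $C\norm{f_s}/\sqrt N=O_p(\kappa)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

\begin{proof}
Let $D=0$ and $O=[0,1/2]$. Let $\varphi_k$ be the $k$th element of the orthonormal sine basis of $L^2(O)$, extended by zero. Take an orthonormal basis $v_1,\dots,v_r$ of $\R^r$ with entries bounded by $\sqrt{2/r}$, such as the discrete cosine basis. Set
\[
f_t=\zeta_t\sqrt r\,v_{J_t},\qquad X_t=\sqrt\lambda\sum_{k\le r}f_{tk}\varphi_k,
\]
where the $\zeta_t$ are standard normal, the $J_t$ are uniform on $\{1,\dots,r\}$, and all are independent. Then $Z_t=0$, and \ref{a:lip} holds because $r^2\lambda\le C$.

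The errors are i.i.d.\ standard normal, except at $r$ grid points outside $O$. At the $j$th of these the error is $v_j'\Phi'e_t/\sqrt N$. As $\norm\Phi\le C\sqrt N$, the absolute covariances sum to at most $N+Cr\sqrt N+Cr^2\le CN$. Hence \ref{a:mix}--\ref{a:noise} hold.

Outside $O$ we have $L=0$ and $w_i=\varepsilon_i$. At least $N/3$ of these vectors are standard normal and independent of each other and of $a$. By Lemmas~\ref{lem:weights} and~\ref{lem:gram}, $\norm a=(|\zeta_s|+o_p(1))\sqrt{r/n}$. Therefore
\[
\norm{\widehat L-L}_\infty\ge(|\zeta_s|-o_p(1))\sqrt{2r\log(N)/n}.
\]

At the exceptional point with index $J_s$, the error vector is $\varepsilon=E\Phi v_{J_s}/\sqrt N$. Given the curves, its entries are i.i.d.\ normal with variance tending to one. Use the notation of Section~\ref{sec:weights}. Lemma~\ref{lem:geo}(iv) gives
\[
H_0f_s=\zeta_s\kappa\,E\Phi(\Phi'\Phi/N)^{-1}v_{J_s}/\sqrt N,\qquad \norm{H_0f_s-\zeta_s\kappa\varepsilon}=o_p(\sqrt n\kappa).
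\]
By \eqref{eq:Hbounds}, Lemma~\ref{lem:gram} and $\sqrt r\delta^2=o(\tau)$, it follows that $\norm{nH\pi-\zeta_s\kappa\varepsilon}=o_p(\sqrt n\tau)$. Moreover,
\[
\norm{\Pi_G\varepsilon}\le\big(\norm{F'\varepsilon}+\norm H\norm\varepsilon\big)/\smin(G)=O_p(\sqrt r+\delta\sqrt n)=o_p(\sqrt n).
\]
The second term on the right of \eqref{eq:identity} lies in the range of $G$ and has norm $O_p(\tau/\sqrt n)$. Also $a_0'\varepsilon=O_p(\sqrt{r/n})=o_p(\tau)$. Thus \eqref{eq:identity} yields $a'\varepsilon=\zeta_s\kappa+o_p(\tau)$. The larger of the two lower bounds proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}\label{sec:pforacle}

We use a form of Kolmogorov's chaining argument. For a continuous vector-valued function $g$, define
\[
\norm g_*^4=\norm{g(0)}^4+\sum_{j\ge0}2^{j/2}\sum_{0\le l<2^j}\norm{g((l+1)2^{-j})-g(l2^{-j})}^4 .
\]
Then $\norm{Bg}_*\le\norm B\norm g_*$ for a matrix $B$, and dyadic telescoping gives $\sup_u\norm{g(u)}\le C\norm g_*$. Taking expectations term by term gives two further facts.
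\begin{enumerate}[label=(K\arabic*)]
\item\label{k1} If $x$ is $b$-sub-Gaussian conditionally on $g$, then $\norm{x'g}_\infty=O_p(b\norm g_*)$.
\item\label{k2} If $\E\norm{g(u)-g(v)}^4\le C|u-v|^2$ and $\E\norm{g(u)}^4\le C\epsilon^2$ with $\epsilon\le1$, then $\E\norm g_*^4\le C\sqrt\epsilon$.
\end{enumerate}
For functions with values in any normed space, the map $g\mapsto\bar g$ preserves a H\"older bound of order $1/2$ up to a constant factor. It moves each value by at most $C\sqrt{\nu/N}$ times the H\"older constant. So if $g$ satisfies \ref{k2} with $\epsilon=1$, then
\begin{equation}\label{eq:smooth}
\E\norm{g}_*^4+\E\norm{\bar g}_*^4\le C,\qquad\E\norm{\bar g-g}_*^4\to0 .
\end{equation}

Next, let $B$ be a fixed matrix of rank $j$, and put $c_B=\E\norm{B'e_t}^2\le Cj\norm B^2$. With probability at least $1-2e^{-n/2}$,
\begin{equation}\label{eq:HW}
\norm{EBB'E'-c_BI}\le C\norm B^2(n+\sqrt{nj}),\qquad\norm{EB}\le C\norm B\sqrt{n+j}.
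\end{equation}
Indeed, for a unit vector $v$, the vector $\sum_tv_t\upsilon_t$ has independent sub-Gaussian entries of variance one. By the Hanson--Wright inequality \citep[Theorem~6.2.1]{vershynin}, $|\norm{B'E'v}^2-c_B|\le C\norm B^2(y+\sqrt{jy})$ with probability at least $1-2e^{-y}$. Take $y=3n$ and a $1/4$-net of at most $9^n$ unit vectors. The bounds \eqref{eq:HW} pass to any subset of the rows of $E$.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Note that $\rho\to0$ and $r=o(\sqrt N)$.

\emph{Step 1: serial dependence.} The joint law of the retained curves before $s$, of $\cX_s$, and of the retained curves after $s$ is within total variation distance $2\beta(\lfloor\sqrt n\rfloor)$ of the product of these three laws. It is therefore within $3\beta(\lfloor\sqrt n\rfloor)\to0$ of the law under which $\cX_s$ is independent of the retained curves. We assume this independence from now on.

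Fix one half $\cT_j$, of size $n_j\sim n/2$. In the rest of the proof, $F$, $E$, $z$, $w$ and $\varepsilon$ refer to this half. By \ref{b:dep}, there is $h$ with $rh=o(n)$ and $n\beta(h)\to0$. Split $\cT_j$ into $h$ interlaced subsequences. By the coupling lemma of \citet{berbee}, outside an event of probability $n\beta(h)$ each of them coincides with an i.i.d.\ sequence. The sample second moment matrix of the scores in each i.i.d.\ sequence has expected distance at most $C\sqrt{rh/n}$ from $I_r$ \citep[Theorem~4.7.1]{vershynin}. Averaging gives $\norm{F'F/n_j-I}=o_p(1)$.

\emph{Step 2: the scores.} Apply Lemma~\ref{lem:svd} to $Y_{3-j}P$, whose loading matrix is $P\Lambda$. By Lemma~\ref{lem:geo} and $m\lambda\to\infty$, $\smin(P\Lambda)^2\sim\lambda N$. By \eqref{eq:m}, either $m^2\le CnN$ or $m^3\le CrN^2$. Hence
\[
\frac{m}{n(\lambda N)^2}=\frac1{\lambda N}\cdot\frac{m^2}{nN}\cdot\frac1{m\lambda}=\frac rn\cdot\frac{m^3}{rN^2}\cdot\frac1{(m\lambda)^2}=o(\rho^2).
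\]
In particular $n+\sqrt{nm}=o(n\lambda N)$. Since $P$ has rank at most $(D+1)m$, Step~1 and \eqref{eq:HW} verify the hypotheses of Lemma~\ref{lem:svd} with probability tending to one. We obtain a matrix $A$ with the row space of $V_j'$ such that $AP\Lambda=I$ and
\[
\norm{A-(P\Lambda)^+}=O_p\big(\sqrt{1+m/n}\,/(\lambda N)\big)=o_p(\rho).
\]
As $AP=A$, we have $A\Lambda=I$. Since $(P\Lambda)^+\Lambda=I$,
\[
(P\Lambda)^+-\Lambda^+=(\Lambda'P\Lambda)^{-1}\Lambda'(P-I)(I-\Pi_\Lambda),
\]
and this has norm at most $C(\lambda N)^{-1/2}(m\lambda)^{-1/2}$. Thus
\begin{equation}\label{eq:A}
\norm{A-\Lambda^+}=o_p(\rho),\qquad\norm A=O_p(\rho).
\end{equation}

\emph{Step 3: the regression.} Put $H=EA'$ and $G=F+H=Y_jA'$. Least squares predictions do not change under invertible linear maps of the regressors. So the $j$th prediction in $\widetilde L$ equals $(f_s+Ae_s)'\widehat\ell$, where
\[
\widehat\ell=G^+\bar w=\bar\ell+(G'G)^{-1}G'(\bar z-H\bar\ell+\bar\varepsilon).
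\]
The errors in $\cT_j$ are independent of $A$ and of all curves, and we condition on the latter. By \eqref{eq:HW}, $\norm H=O_p(\sqrt n\rho)$, so $\norm{G'G/n_j-I}=o_p(1)$. For fixed $v$, the vector $H'v\in\R^r$ is $C\norm A\norm v$-sub-Gaussian. A net argument gives $\norm{F'H}=O_p(\sqrt{rn}\rho)$, whence $\norm{G'H}=O_p(n\rho^2)$. Taking fourth moments term by term gives $\norm{H'\bar z}_*=O_p(\sqrt r\rho\norm{\bar z}_*)$.

The functions $\ell$, $z/\sqrt n$ and $F'z/\sqrt{rn}$ all satisfy \ref{k2} with $\epsilon=1$. For the first two this follows from Lemma~\ref{lem:geo} and \ref{b:curve}. For the third, apply \eqref{eq:fourth} with $4<q<q_0$ to the centered variables $f_{tk}Z_t(u)$ and $f_{tk}(Z_t(u)-Z_t(v))$, and use Minkowski's inequality in $k$. Now \eqref{eq:smooth} gives
\[
\widehat\ell=\bar\ell+F'z/n_j+b_1+b_2,\qquad \norm{b_1}_*=o_p(\rho),\quad b_2=G^+\bar\varepsilon .
\]

Each $\bar\varepsilon(u_i)$ is $C\nu^{-1/2}$-sub-Gaussian and independent of $F$. Therefore
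\[
\max_i\norm{F'\bar\varepsilon(u_i)}=O_p\big(\sqrt{rn\log(N)/\nu}\big),\qquad\max_i\norm{\bar\varepsilon(u_i)}=O_p\big(\sqrt{n\log(N)/\nu}\big),
\]
and $\max_i\norm{b_2(u_i)}=O_p(\rho\sqrt{\log(N)/\nu})$.

\emph{Step 4: the prediction.} The difference between $(f_s+Ae_s)'\widehat\ell$ and $L+S+f_s'F'z/n_j$ is
\[
f_s'(\bar\ell-\ell)+e_s'\big\{A'\bar\ell-(\Lambda^+)'\ell+A'F'z/n_j\big\}+(f_s+Ae_s)'(b_1+b_2).
\]
By Lemma~\ref{lem:geo}(i), the first term is uniformly $O_p(\sqrt r\,\nu/(N\sqrt\lambda))=o_p(\rho)$. The function in braces has $\norm\cdot_*$-norm $o_p(\rho)$ by \eqref{eq:smooth} and \eqref{eq:A}. So \ref{k1} bounds the second term, and also the term with $b_1$, by $o_p(\rho)$. The function $b_2$ is linear between grid points, so a union bound shows that its contribution is $O_p(\rho\log(N)/\sqrt\nu)=o_p(\rho)$.

Finally, \ref{k1} gives $\norm S_\infty=O_p((\lambda N)^{-1/2})$ and $\norm{f_s'F'z}_\infty=O_p(\sqrt{rn})$. Averaging over $j=1,2$ completes the proof.
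\end{proof}

For the estimator $\widehat r$, note that $m_0\ge m$ and $m_0^3\le CnN^2$. Hence $m_0\lambda\to\infty$ and $n+\sqrt{nm_0}=o(n\lambda N)$. Use \eqref{eq:split} for $YP_0$, together with \eqref{eq:HW}. With probability tending to one, $YP_0Y'$ is the sum of a multiple of $I$, a matrix of norm at most $C_1(n+\sqrt{nm_0})$, and a matrix of rank $r$ whose nonzero eigenvalues exceed $cn\lambda N$. By Weyl's inequality, $\widehat r=r$ for $C_0>2C_1$.

\subsection{Proof of Theorem~\ref{thm:eff}}

\begin{proof}
Let $\Sigma=\Cov(e_s)$, so that $cI\preceq\Sigma\preceq CI$, and let $\sigma_h$ be the autocovariances of the errors. Then $\Sigma\Phi=\sum_h\sigma_h\Phi^{(h)}$, where $\Phi^{(h)}$ is $\Phi$ shifted by $h$ grid points within each component, with zero rows where the shifted point is not observed. The number of such rows is at most $C|h|$ by \ref{a:obs}. From \eqref{eq:rows},
\[
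\norm{\Phi^{(h)}-\Phi}\le C\min\{\sqrt N,\sqrt{|h|/\lambda}\}.
\]
Dominated convergence gives $\norm{(\Sigma-\sigma^2I)\Phi}=o(\sqrt N)$. Together with Lemma~\ref{lem:geo}(iv), this yields
\begin{equation}\label{eq:GR}
\norm{\Phi'\Sigma\Phi/N-\sigma^2I}\to0,\qquad\norm{\Phi'\Sigma^{-1}\Phi/N-\sigma^{-2}I}\to0 .
\end{equation}

(i) We have $S=\tilde\varphi'\Phi^+e_s$ and $\norm{\tilde\varphi}_*\le C/\sqrt\lambda$. By \eqref{eq:GR}, $\Phi^+e_s=\sigma N^{-1/2}\Omega\eta$ with $\eta$ standard normal and $\norm{\Omega-I}\to0$. By \ref{k1}, replacing $\Omega$ by $I$ changes $S$ by $o_p(\rho)$.

The $Z_t$ are independent of all scores. So $R=n^{-1}\{\sum_{t\in\cT_1\cup\cT_2}(f_s'f_t)^2\}^{1/2}Z^*$, where $Z^*$ is a copy of $Z_t$ independent of $\eta$. As $r\to\infty$, the scalar factor is $\sqrt{r/n}\,(1+o_p(1))$. The first claim follows from Theorem~\ref{thm:oracle}.

The proof of Theorem~\ref{thm:oracle} uses only three properties of $\ell$: it is bounded, it is H\"older of order $1/2$, and $\sqrt r\sup_u\norm{\bar\ell(u)-\ell(u)}=o(\rho)$. These hold for $\ell+\theta$ along any sequence $\theta\in\Theta_K$, because $r\nu/N\to0$. Under $\Prob_\theta$, $R$ is unchanged and $S$ changes by $\theta'\Lambda^+e_s=o_p(\rho)$. Hence $\mathcal R_K(\widetilde L)\to0$.

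(ii) As in \citet{yan}, we reveal side information and use a Bayesian argument. Fix an integer $J\ge2$. Let the entries of $\omega_t$ form an orthonormal basis of the span of $Z_t(0),Z_t(1/J),\dots,Z_t(1)$, and put $\chi(u)=\E[Z_t(u)\omega_t]$. Then $\chi$ is bounded, H\"older of order $1/2$ and zero on $O$, with constants free of $J$. The process $Z_t^\perp=Z_t-\chi'\omega_t$ is independent of $\omega_t$ and has variance at most $C/J$. By \ref{k2}, $\E\norm{Z_t^\perp}_\infty\le CJ^{-1/8}$.

Take the prior $\theta=\Xi\chi$, where the matrix $\Xi$ has i.i.d.\ $N(0,J/n)$ entries. Since $\E\normF\Xi^2\le2J^2r/n$, the prior probability of $\theta\notin\Theta_K$ is at most $CJ^2/K^2$. Let $\mathcal D$ consist of $y_s$ and, for $t\in\cT$, of $f_t$, $\omega_t+\Xi'f_t$, $Z_t^\perp$ and all errors at time $t$. Every estimator is a function of $\mathcal D$.

Given $\mathcal D$, the variables $f_s$ and $\Xi$ are independent and Gaussian. Write $f_s=\widehat f+f^\circ$ and $\Xi=\widehat\Xi+\Xi^\circ$, where the hats denote conditional means. Then $f^\circ$ has covariance $(I+\Lambda'\Sigma^{-1}\Lambda)^{-1}$, and the columns of $\Xi^\circ$ are i.i.d.\ with covariance $(F'F+(n/J)I)^{-1}$. We have
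\[
L_\theta=(\ell+\widehat\Xi\chi)'\widehat f+\big\{\ell'f^\circ+\chi'(\Xi^\circ)'\widehat f\big\}+\chi'\Xi'f^\circ .
\]
The first term is a function of $\mathcal D$. The last is $o_p(\rho)$, since $\E\norm{\Xi'f^\circ}^2\le CJ^2\rho^4$.

The term in braces is conditionally centered Gaussian. By \eqref{eq:GR} and $\lambda N\to\infty$,
\[
\Cov(f^\circ)\succeq(1-o(1))\frac{\sigma^2}{N}\operatorname{diag}(\lambda_1^{-1},\dots,\lambda_r^{-1}).
\]
Since $\E\norm{f^\circ}^2=o(r)$ and $r\to\infty$, we also have
\[
\widehat f'(F'F+(n/J)I)^{-1}\widehat f=\frac rn\cdot\frac{1+o_p(1)}{1+1/J}.
\]
Let $W_J$ be $W$ with $Z^*$ replaced by its part $\chi'\omega^*$. With probability tending to one, the conditional covariance of the term in braces dominates that of $(1-1/J)W_J$. By the inequality of \citet{anderson}, shifting a centered Gaussian vector or enlarging its covariance cannot increase the probability of a symmetric convex set. Hence the Bayes risk of any estimator is at least
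\[
\E\,\psi\big((1-1/J)\norm{W_J}_\infty/\rho\big)-o(1)\ge\E\,\psi\big(\norm W_\infty/\rho\big)-CJ^{-1/8}-o(1).
\]
Thus $\liminf\mathcal R_K(\check L)\ge-CJ^2/K^2-CJ^{-1/8}$. Let $K\to\infty$ and then $J\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

\begin{proof}
Since $\lambda N\to\infty$ and $m\lambda=O(1)$, eventually $m<N$. Therefore $\lambda\to0$, $nN\lambda^2\le(m\lambda)^2$ and $rN^2\lambda^3\le(m\lambda)^3$. Put $\epsilon=\min\{1,(nN^2\lambda^3)^{-1/2}\}$. It follows that $\epsilon\ge c\rho$, and that $\epsilon/\rho\to\infty$ if $m\lambda\to0$.

\emph{The family.} Let $D=0$, $O=[0,1/2]$ and $J=\lceil1/\lambda\rceil$. Let $\phi_1,\dots,\phi_{r-1}$ be the first elements of the orthonormal sine basis on $[0,1/4]$. Let $\chi_1,\dots,\chi_J$ be the $J$ half-waves of the $J$th element of the orthonormal sine basis on $[1/4,1/2]$. Extend all these functions by zero. For $\theta\in\{-1,1\}^J$ and standard normal $f_t$, set
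\[
X_t(u)=c_1\sqrt\lambda\,\Big\{\sum_{k<r}f_{tk}\phi_k(u)+f_{tr}\Big(\phi_1(u)+\sum_{j\le J}\theta_j\chi_j(u)\Big)\Big\}+f_{t1}(u-\tfrac12)_+ ,
\]
where $c_1^2=(3+\sqrt5)/2$. The eigenvalues on $O$ are $c_1^2\lambda(3\pm\sqrt5)/2$ and, with multiplicity $r-2$, $c_1^2\lambda$. The smallest is $\lambda$. The covariance is Lipschitz with constant $C(1+\lambda r^2+\lambda J)\le C$; here it matters that $f_{tr}$ is uncorrelated with the missing part. The $f_t$ are a rotation of the standardized scores, which does not affect $L$ or $S$. We have $Z_t=0$ and $R=0$.

\emph{Reduction.} Draw $\theta$ uniformly. Reveal all $f_t$ with $t\in\cT$, the sum $g=f_{s1}+f_{sr}$, and $f_{sk}$ for $1<k<r$. With $x=f_{sr}$ we have $L(1)=(g-x)/2$, and $x$ is $N(g/2,1/2)$ given the revealed variables. Put
\[
\mu_j^2=c_1^2\lambda\sum_i\chi_j(u_i)^2\asymp N\lambda^2,\qquad a_j^2=\mu_j^2\sum_{t\in\cT}f_{tr}^2 .
\]
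With probability tending to one, $a_j^2\le2n\mu_j^2\le C$ for all $j$. Sufficient statistics for $(\theta,x)$ are the independent variables $A_j\sim N(a_j\theta_j,1)$ and $B_j\sim N(\mu_jx\theta_j,1)$.

\emph{Proof of (ii).} After averaging over $\theta_j$, the pair $(A_j,B_j)$ has density
\[
\cosh(a_jA_j+\mu_jxB_j)\exp\{-(a_j^2+\mu_j^2x^2)/2\}
\]
with respect to the standard normal law. Its score in $x$ is $\mu_jB_j\tanh(a_jA_j+\mu_jxB_j)-\mu_j^2x$. For $0\le x\le3$, the total Fisher information is therefore at most
\[
\sum_j\mu_j^2\,\E\big[B_j^2(a_jA_j+\mu_jxB_j)^2\big]\le CnN^2\lambda^3\le C\epsilon^{-2}.
\]
For a small constant $c_2\le1$ and $0\le x\le1$, the laws of the data at $x$ and $x+2c_2\epsilon$ are thus within total variation distance $1/2$. The two probabilities that an estimator misses the parameter by at least $c_2\epsilon$ sum to at least $1/2$. If $|g|\le1$, the conditional density of $x$ is bounded below on $[0,3]$. Integrating over $x\in[0,1]$ gives, for every estimator,
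\begin{equation}\label{eq:lower}
\Prob\big(|\check L(1)-L(1)|\ge c_2\epsilon/2\big)\ge c .
\end{equation}
This proves (ii).

\emph{Proof of (i).} Suppose that $\check L$ satisfies \eqref{eq:oracle} uniformly, and hence under the prior. Along a subsequence, either $(\lambda N)^{-1/2}=o(\rho)$ or $\rho=O((\lambda N)^{-1/2})$. In the first case $S(1)=o_p(\rho)$, which contradicts \eqref{eq:lower}.

In the second case, $2\{L(1)+S(1)\}$ is the least squares estimate of $f_{s1}$. It equals a statistic that does not involve $\theta$, minus
\[
\widehat x=\sum_j\mu_j\theta_jB_j\Big/\sum_j\mu_j^2 .
\]
So $\widehat x$ could be estimated with error $o_p((\lambda N)^{-1/2})$. Given the data, the revealed variables and $x$, the signs $\theta_j$ are independent with odds $\exp\{2(a_jA_j+\mu_jxB_j)\}$. With probability tending to one, $\max_j\mu_j|x|\le1$ and at least $cJ$ indices satisfy $|A_j|\le2$ and $1\le|B_j|\le2$. Their contribution to $\widehat x$ has conditional standard deviation of order $(\lambda N)^{-1/2}$ and, by the Berry--Esseen theorem, is asymptotically normal. Hence every interval of length $o((\lambda N)^{-1/2})$ contains $\widehat x$ with conditional probability tending to zero. This is a contradiction.
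\end{proof}

\section{Regression weights: Proof of Lemma~\ref{lem:weights}}\label{sec:weights}

\begin{proof}
By Lemma~\ref{lem:geo}(iv) and \ref{a:noise}, $b=\smin(\Lambda)\sim\sqrt{\lambda N}$ and $\norm E=O_p(\delta\sqrt n\,b)$. By Lemma~\ref{lem:gram}, $\smin(F)/\sqrt n\to1$ in probability. So Lemma~\ref{lem:svd} applies with $c_*=0$. It gives $A=\Lambda^++\Delta$ with $\norm\Delta=O_p(\delta/b)$.

Put $H=EA'$ and $G=F+H=YA'$. Then $\norm H=O_p(\delta\sqrt n)$ and $\smin(G)/\sqrt n\to1$ in probability. As $A$ and $V'$ have the same row space, $a=(G^+)'(f_s+Ae_s)$. From $G'a_0=f_s+H'a_0$ and $(I-\Pi_G)a_0=-(I-\Pi_G)H\pi$, we get the identity
\begin{equation}\label{eq:identity}
a-a_0=(I-\Pi_G)H\pi+(G^+)'(Ae_s-H'a_0).
\end{equation}

By \ref{a:eig} and \ref{a:noise}, $\E\norm{\Phi'e_t}^2\le CrN$, and so $\E\norm{\Lambda^+e_t}^2\le C\kappa^2$. With $H_0=E(\Lambda^+)'$,
\begin{equation}\label{eq:Hbounds}
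\E\normF{H_0}^2\le Cn\kappa^2,\qquad\norm{H-H_0}\le\norm E\norm\Delta=O_p(\sqrt n\delta^2).
\end{equation}
The rows of $H_0$ are i.i.d., centered and independent of the curves. Hence $\E\norm{H_0f_s}^2=\E\normF{H_0}^2$ and $\norm{H_0'a_0}=O_p(\kappa\norm{a_0})$. Lemma~\ref{lem:gram} gives $\norm{n\pi-f_s}=o_p(1)$ and $\norm{a_0}=O_p(\sqrt{r/n})$. Consequently
\[
\sqrt n\,\norm{H\pi}+\norm{H'a_0}+\norm{\Lambda^+e_s}=O_p(\kappa+\sqrt r\delta^2).
\]

It remains to bound $\Delta e_s$. Let $E^*$ be a copy of $E$ that has first row $e_s'$ and is independent of $\Delta$. Its rows are exchangeable, so $\E[\norm{\Delta e_s}^2/\normF{E^*\Delta'}^2]\le1/n$, with $0/0=0$. Also $\normF{E^*\Delta'}^2\le r\norm{E^*}^2\norm\Delta^2=O_p(rn\delta^4)$. Hence $\norm{\Delta e_s}=O_p(\sqrt r\delta^2)$, and the lemma follows from \eqref{eq:identity}.
\end{proof}

\section{Regression on the true scores: Proof of Lemma~\ref{lem:oracle}}\label{sec:oracle}

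\begin{proof}
We take $c_0$ from Lemma~\ref{lem:conc}. When that lemma is used with a union bound, we set $y=3\log N$.

(i) Lemma~\ref{lem:conc}, applied to the centered squares of the errors, gives $\max_i\norm{\varepsilon_i}^2=O_p(n)$. Moreover $\norm{z(u)}^2\le\sum_t\norm{Z_t}_\infty^2=O_p(n)$ and $\norm{F\ell(u)}\le C\norm F=O_p(\sqrt n)$.

(ii) The vector $a_0$ is independent of the errors. Its entries are at most $\max_t\norm{f_t}\norm\pi=O_p(n^{0.01}r/n)$ in absolute value. By \eqref{eq:trunc}, we may truncate all errors at $Cn^{0.03}$ and center them again, with negligible effect. Bernstein's inequality for independent variables gives
\[
\max_i|a_0'\varepsilon_i|=O_p\big(\norm{a_0}\sqrt{\log N}+n^{0.04}r\log(N)/n\big).
\]
The second term is $o(\sqrt{r\log(N)/n})$, because $r\le\sqrt n$ and $\log N\le n^{0.01}$.

(iii) Lemma~\ref{lem:conc}, applied to $f_{tk}Z_t(u_i)$, gives $\max_i\norm{F'z(u_i)}=O_p(\sqrt{rn\log N})$. Since $\norm{n\pi-f_s}=o_p(1)$, it suffices to show that $\max_i|f_s'F'z(u_i)|=o_p(\sqrt{rn\log N})$.

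The indices with $|t-s|\le n^{1/8}$ contribute at most $\sum_t\norm{f_s}\norm{f_t}\norm{Z_t}_\infty=O_p(n^{1/8}r)=o_p(\sqrt{rn})$. Let $I$ be the set of remaining indices on one side of $s$, and define
\[
g_i(x)=\frac1{\sqrt{rn}}\sum_{t\in I}(x'f_t)Z_t(u_i),\qquad x\in\R^r .
\]
We first show that $\max_i|g_i(f_s)|=O_p((\log N)^{1/3})$ if $N\le n^2$.

\emph{Step 1: variances for typical $x$.} For $i\ge2$, define its parent $i^-$ by letting $i^--1$ be $i-1$ with its lowest nonzero binary digit set to zero. This gives a tree with root $1$ and depth at most $J=\lceil\log_2N\rceil$, and $\sum_{i\ge2}(u_i-u_{i^-})\le2J$.

Let $v_i(x)^2$ be the sum of the absolute autocovariances of the centered series $r^{-1/2}(x'f_t)Z_t(u_i)$. Define $d_i(x)^2$ in the same way with $Z_t(u_i)-Z_t(u_{i^-})$ in place of $Z_t(u_i)$. Let $\mu$ be the law of $f_s$.

For a given lag, choose measurably the index $i(x)$ with the largest absolute autocovariance, together with the sign of that autocovariance. The function $x\mapsto r^{-1/2}(x'f_t)Z_t(u_{i(x)})$ is a centered random element of $L^2(\mu)$. Since $\int(x'f_t)^2\,d\mu(x)=\norm{f_t}^2$, its norm is at most $r^{-1/2}\norm{f_t}\zeta_t$, where $\zeta_t=\max_i|Z_t(u_i)|$. Apply \eqref{eq:cov} in $L^2(\mu)$ with $p=q=2+\epsilon$, where $0<\epsilon\le1/2$, and sum over the lags. With $\gamma_0=1/\gamma_1+2/\gamma_2$, H\"older's inequality gives
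\begin{align*}
\int\max_iv_i^2\,d\mu&\le C\epsilon^{-1/\gamma_1}\big|r^{-1/2}\norm{f_t}\zeta_t\big|_{2+\epsilon}^2\\
&\le C\epsilon^{-\gamma_0}|\zeta_t|_{2+2\epsilon}^2\le C\epsilon^{-\gamma_0}|\zeta_t|_2^{2-4\epsilon}|\zeta_t|_4^{4\epsilon}.
\end{align*}
By \ref{a:tail}, $|\zeta_t|_2\le C$ and $|\zeta_t|_4\le C(\log N)^{1/\gamma_2}$. A small fixed $\epsilon$ therefore bounds the integral by $C(\log N)^{1/4}$.

The same estimate applies to $d_i$ with $\zeta_t=|Z_t(u_i)-Z_t(u_{i^-})|$. Take $\epsilon=1/\log N$, and use Lemma~\ref{lem:geo}(i) and $u_i-u_{i^-}\ge1/N$. This gives $\int d_i^2\,d\mu\le C(\log N)^{\gamma_0}(u_i-u_{i^-})$. By Markov's inequality, $\mu(\mathcal G)\to1$ for
\[
\mathcal G=\Big\{x:\ \norm x\le n^{0.3},\ \ \max_iv_i(x)^2\le(\log N)^{1/2},\ \ \sum_id_i(x)^2\le(\log N)^{\gamma_0+2}\Big\}.
\]
For $x\in\mathcal G$ and each fixed $q$, Lemma~\ref{lem:conc} with $B=Cn^{0.3}$ yields
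\begin{equation}\label{eq:gmom}
|g_i(x)|_q\le C_q(\log N)^{1/4},\qquad|g_i(x)-g_{i^-}(x)|_q\le C_q\big(d_i(x)+n^{-0.1}\big).
\end{equation}

\emph{Step 2: a polynomial bound for the maximum.} Let $Q=(\log N)^{1/3}$ and suppose that $|g_i|>Q+1$. Follow the path from $i$ towards the root. Stop at the first vertex $j$ with $|g_j-g_{j^-}|>1/J$, or at the root if there is none. Then $|g_j|>Q$. For even $q$, the indicator of $\{\max_i|g_i(x)|>Q+1\}$ is therefore at most
\[
\Psi(x)=Q^{-q}\Big\{g_1(x)^q+J^{20}\sum_{j\ge2}\big(g_j(x)-g_{j^-}(x)\big)^{20}g_j(x)^q\Big\}.
\]
By \eqref{eq:gmom}, H\"older's inequality and $N\le n^2$, uniformly in $x\in\mathcal G$,
\[
\E\Psi(x)\le C_q(\log N)^{-q/12}J^{20}\Big\{1+\Big(\sum_jd_j(x)^2\Big)^{10}\Big\}.
\]
This tends to zero for a large fixed $q$.

\emph{Step 3: substituting $x=f_s$.} Expand $1_{\mathcal G}(x)\Psi(x)$ in the monomials of $x$. It is a sum of at most $n^{C_q}$ products of a function of $x$ and a function of $(\cX_t)_{t\in I}$, each with fourth moment at most $n^{C_q}$. The set $I$ lies on one side of $s$, so \eqref{eq:cov} gives
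\[
\E[1_{\mathcal G}(f_s)\Psi(f_s)]\le\sup_{x\in\mathcal G}\E\Psi(x)+n^{C_q}\alpha(\lfloor n^{1/8}\rfloor)^{1/2}\to0 .
\]
Since $\mu(\mathcal G)\to1$, this proves the claim for $N\le n^2$.

\emph{Step 4: larger grids.} If $N>n^2$, apply the claim to the equispaced grid of $n^2$ points. Each $u_i$ is within $n^{-2}$ of a point $u_i^*$ of that grid. The increment $\zeta_t=Z_t(u_i)-Z_t(u_i^*)$ satisfies
\[
|f_{tk}\zeta_t|_3\le C|\zeta_t|_4\le C|\zeta_t|_2^{1/3}|\zeta_t|_8^{2/3}\le Cn^{-1/3}.
\]
By Lemma~\ref{lem:conc}, $n^{-1/2}\sum_{t\in I}f_{tk}\zeta_t=O_p(n^{-1/3}\sqrt{\log N})$ uniformly in $i$ and $k$. By Cauchy--Schwarz, moving from $u_i^*$ to $u_i$ changes $g_i(f_s)$ by $O_p(\sqrt r\,n^{-1/3}\sqrt{\log N})=o_p(\sqrt{\log N})$, uniformly in $i$.
\end{proof}

\section{Supplementary lemmas}

\begin{lemma}\label{lem:geo}
Under \ref{a:lip}, \ref{a:rank} and \ref{a:obs}, the following hold.
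\begin{enumerate}[label=(\roman*)]
\item $\norm{\ell(u)}^2+\E Z_t(u)^2\le C$ and $\norm{\ell(u)-\ell(v)}^2+\E(Z_t(u)-Z_t(v))^2\le C|u-v|$. Moreover, $\norm{\ell(u)-\ell(v)}\le C|u-v|/\sqrt\lambda$.
\item $r^2\lambda\le C$.
\item $\norm{(I-P)\Lambda}^2\le CN/m$, for any number $m$ of bins.
\item If $\lambda N\to\infty$, then $\norm{\Phi'\Phi/N-I}\to0$, and hence $\smin(\Lambda)^2\sim\lambda N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{a:lip}, $\E(X^{(d)}(u)-X^{(d)}(v))^2\le C|u-v|$. Put $\ell^{(d)}(u)=\E[X_t^{(d)}(u)f_t]$. The rows of $\Lambda$ are the vectors $\ell^{(d)}(u_i)'$ at the observed points, and Bessel's inequality gives
\begin{equation}\label{eq:rows}
\norm{\ell^{(d)}(u)}\le C,\qquad\norm{\ell^{(d)}(u)-\ell^{(d)}(v)}^2\le C|u-v|.
\end{equation}

(i) The first two bounds follow from the orthogonality of $f_t$ and $Z_t$. The numbers $\sqrt{\lambda_k}(\ell_k(u)-\ell_k(v))$ are the coefficients of $\E[(X(u)-X(v))\cX^O]$ with respect to the $\varphi_k$. By \ref{a:lip}, this function has norm at most $C|u-v|$, which gives the third bound.

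(ii) Replace each $X^{(d)}$ by the step function that takes its left endpoint value on each of $j$ equal intervals. This approximates $\cX^O$, with mean squared error at most $C/j$, within a fixed space of dimension at most $(D+1)j$. Hence $\sum_{k>(D+1)j}\lambda_k\le C/j$. Take $j=\lfloor r/(2D+2)\rfloor$. If this is zero, use $\lambda\le C$.

(iii) By \eqref{eq:rows}, each row of $(I-P)\Lambda$ has squared norm at most $C/m$.

(iv) For $v\in\R^r$, let $g=\sum_kv_k\varphi_k$, which has $L^2$ norm $\norm v$. By \eqref{eq:rows} and \ref{a:obs}, $g$ is bounded by $C\norm v/\sqrt\lambda$. It is H\"older of order $1/2$ with such a constant, apart from boundedly many jumps. The step function with value $g(u_i)$ on $[(i-1)/N,i/N)$ is therefore within $L^2$ distance $C\norm v/\sqrt{\lambda N}$ of $g$. Its norm is $\norm{\Phi v}/\sqrt N$.
\end{proof}

The next lemma is deterministic. It uses the fact that left singular vectors can be accurate when right singular vectors are not; compare \citet{cai}.

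\begin{lemma}\label{lem:svd}
Let $Y=F\Lambda'+E$ have $n$ rows, and put $b=\smin(\Lambda)>0$, $G_0=F+E(\Lambda^+)'$ and $E_0=E(I-\Pi_\Lambda)$. Suppose that $\smin(G_0)\ge\sqrt n/2$ and that $\norm{E_0E_0'-c_*I}\le nb^2/16$ for some number $c_*$. Then there is a matrix $A$, whose rows span the same space as the first $r$ right singular vectors of $Y$, with
\[
A\Lambda=I_r,\qquad\norm{A-\Lambda^+}\le\frac{3\norm E}{\sqrt n\,b^2}.
\]
\end{lemma}

\begin{proof}
We have $Y=G_0\Lambda'+E_0$ and $E_0\Lambda=0$, so
\begin{equation}\label{eq:split}
YY'-c_*I=G_0\Lambda'\Lambda G_0'+(E_0E_0'-c_*I).
\end{equation}
Let $U$ contain the first $r$ eigenvectors of this matrix. By Weyl's inequality, their eigenvalues are at least $3nb^2/16$. Multiplying the eigenvalue equation by $I-\Pi_{G_0}$ gives $\norm{(I-\Pi_{G_0})U}\le1/3$. Hence $\smin(U'G_0)\ge\sqrt n/3$. The rows of $U'Y$ span the required space, and
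\[
A=(\Lambda'\Lambda)^{-1}(U'G_0)^{-1}U'Y=\Lambda^++(\Lambda'\Lambda)^{-1}(U'G_0)^{-1}U'E_0
\]
has the stated properties.
\end{proof}

\begin{lemma}\label{lem:gram}
If \ref{a:mix} and \ref{a:tail} hold and $r^2=o(n)$, then $\norm{F'F/n-I}=o_p(1)$ and $\norm{n\pi-f_s}=o_p(1)$.
\end{lemma}

\begin{proof}
For $I\subseteq\cT$, let $M_I=\sum_{t\in I}(f_tf_t'-I_r)$. By \eqref{eq:cov}, $\E\normF{M_I}^2\le Cr^2n$, which gives the first claim. Since $n\pi-f_s=-(F'F)^{-1}M_{\cT}f_s$, it remains to show that $\norm{M_{\cT}f_s}=o_p(n)$.

The indices with $|t-s|\le n^{1/8}$ contribute $O_p(n^{1/8}r^{3/2})=o_p(n)$. For the remaining indices $I$ on one side of $s$, apply \eqref{eq:cov} to each term of $\sum_{k,l}(M_I^2)_{kl}f_{sk}f_{sl}$. This gives
\[
\E\norm{M_If_s}^2\le\E\normF{M_I}^2+n^C\alpha(\lfloor n^{1/8}\rfloor)^{1/2}=o(n^2).\qedhere
\]
\end{proof}

\section{Strong mixing}

Let $\mathcal F$ and $\mathcal F_h$ be the $\sigma$-fields generated by $(\cX_t)_{t\le0}$ and $(\cX_t)_{t\ge h}$. The coefficient $\alpha(h)$ is the supremum of $|\Prob(A\cap B)-\Prob(A)\Prob(B)|$ over $A\in\mathcal F$ and $B\in\mathcal F_h$, and we set $\alpha(0)=1$. The coefficient $\beta(h)$ is the total variation distance between the joint law of these two parts of the series and the product of their laws.

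Let $\xi$ and $\xi'$ take values in a separable Hilbert space and be measurable with respect to $\mathcal F$ and $\mathcal F_h$. For $1/p+1/q<1$, Lemma~2.2 of \citet{dehling} states that
\begin{equation}\label{eq:cov}
|\E\langle\xi,\xi'\rangle-\langle\E\xi,\E\xi'\rangle|\le15\,\alpha(h)^{1-1/p-1/q}\,\big|\norm\xi\big|_p\,\big|\norm{\xi'}\big|_q .
\end{equation}

From now on, $\xi_t$ is a centered real function of $\cX_t$, or of the errors at time $t$, and $I$ is a set of at most $n$ indices. By \eqref{eq:cov},
\[
v^2:=\sum_{h\in\mathbb Z}|\Cov(\xi_0,\xi_h)|\le C|\xi_0|_3^2 .
\]
For four ordered time points with gaps $h_1,h_2,h_3$, apply \eqref{eq:cov} at the largest gap. For $q>4$, this bounds the mixed fourth moment by $C|\xi_0|_q^4\{\alpha(\max_jh_j)^c+\alpha(h_1)^c\alpha(h_3)^c\}$, with $c=1-4/q$. Summation gives the familiar bound
\begin{equation}\label{eq:fourth}
\Big|\sum_{t\in I}\xi_t\Big|_4\le C_q\sqrt n\,|\xi_0|_q .
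\end{equation}

\begin{lemma}\label{lem:conc}
There is $c_0\in(0,0.01]$, depending only on $\gamma_1$ and $\gamma_2$, with the following property. If $|\xi_0|_q\le Bq^{2/\gamma_2}$ for all $q\ge1$, then $U=n^{-1/2}\sum_{t\in I}\xi_t$ satisfies
\[
\Prob\big(|U|>C(v\sqrt y+Bn^{-0.4})\big)\le Ce^{-y}\quad(1\le y\le n^{2c_0}),\qquad|U|_q\le C_q(v+Bn^{-0.4}).
\]
\end{lemma}

\begin{proof}
We may take $B=1$. For small $c_0$, Markov's inequality gives
\begin{equation}\label{eq:trunc}
\Prob(|\xi_0|>Bn^{0.03})\le C\exp(-n^{3c_0}).
\end{equation}
Truncate $\xi_t$ at $n^{0.03}$ and center it again. This changes it by at most $C\exp(-n^{3c_0}/4)$ in $L^2$. By Chebyshev's inequality, it suffices to prove the tail bound for the truncated variables. Any $H\le n$ of them have a sum with variance at most $2Hv^2+C/n$.

We use Theorem~2.1 of \citet{liebscher}. Consider $n$ centered $\alpha$-mixing variables bounded by $b$, whose sums over at most $H\le n$ consecutive terms have variance at most $\sigma_H^2$. For $x>4Hb$, their sum exceeds $x$ in absolute value with probability at most
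\[
4\exp\Big(-\frac{x^2}{64n\sigma_H^2/H+8xHb/3}\Big)+\frac{4n}{H}\alpha(H).
\]
List the truncated variables in time order and append zeros if necessary. Take $H=\lceil n^{0.03}\rceil$, $b=2n^{0.03}$ and $x=C(v\sqrt{ny}+n^{0.1})$. Both terms are at most $Ce^{-y}$ if $2c_0<0.03\gamma_1$.

For the moment bound, integrate the tail bound up to $y=n^{2c_0}$. On the remaining event, which has probability at most $C\exp(-n^{2c_0})$, use Cauchy--Schwarz and $|U|_{2q}\le C_q\sqrt n$.
\end{proof}

\end{document}
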